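# Exact and stable reconstruction of gravitational-wave transients from wavelet maps with point-by-point adaptive Q and p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unmodeled analyses of gravitational-wave transients need time–frequency maps that follow the signal closely and that can be inverted. The wavelet Qp-transform of Virtuoso and Milotti has exact inversion and denoising formulas, but it uses one quality factor $Q$ and one chirp parameter $p$ for the whole map. Other known exact formulas let the window adapt in time or in frequency, but not in both. In this paper $Q$ and $p$ are functions of both variables. We derive a closed-form inversion formula for the resulting *adaptive wavelet Qp-transform*, which contains the earlier one as a special case and retains its error-function denoising window. The formula acts on the adaptive map alone unless the window satisfies a complex Burgers equation on an open set, an obstruction that never arises for $p=0$. We also find an exact energy identity, which gives an explicit stability bound for the adaptive wavelet Q-transform however fast $Q$ varies. Finally, we prove that every continuous choice of $Q$ and $p$ is invertible on a sufficiently long stretch of map, provided that the ratio of the band edges exceeds the ratio of the extreme values of $Q$. This threshold is sharp. For band-limited signals and uniformly continuous parameters, the inversion is stable and requires only a discrete tiling.

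## I. Introduction

Since the observation of GW150914 [1], transient gravitational waves (GW) have been studied both with theoretical templates and with unmodeled methods [2]. The latter separate signal from noise in the time–frequency (TF) plane, and they ask two things of a TF representation. It should be sparse, so that the signal stands out of the background, and it should be invertible, so that the filtered map can be turned back into a waveform.

Starting from the Q-transform [3], Virtuoso and Milotti [4] addressed both requirements with the wavelet Qp-transform. Writing $u=t-\tau$, their wavelets are

$$
\psi^*(t)=(2b)^{1/4}\,e^{-\pi z u^2-2\pi i\nu u},\qquad
z=b+ia=\frac{4\pi\nu^2}{Q^2}\,(1+2ipQ). \tag{1}
$$

The instantaneous frequency of $\psi$ is $\nu+au$, and its time and frequency resolutions are

$$
\sigma_\tau=\frac{1}{\sqrt{4\pi b}}=\frac{Q}{4\pi\nu},\qquad
\sigma_\nu=\frac{|z|}{\sqrt{4\pi b}}=\frac{\nu}{Q}\sqrt{1+(2pQ)^2}. \tag{2}
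$$

These wavelets are not admissible. Nevertheless, by specializing a formula of Lebedeva and Postnikov [5], Ref. [4] obtained an exact inverse and a closed-form denoising filter. The derivation takes $Q$ and $p$ constant and rests on the scaling $z\propto\nu^2$. This is a real restriction, because the chirp rate of an inspiral grows as $f^{11/3}$, and a glitch and a chirp in the same map call for very different values of $Q$.

Choosing the window point by point is an old idea [6], and it is routinely used to display GW data [7]. Exact inverses, however, are available mainly for adaptation in one variable:

- Frequency-dependent windows are covered by the Stockwell transform [8] and by the recent invertible Q-transform QTAM [9].
- Time-dependent windows are covered by the adaptive transforms of Li *et al.* [10] and of Mittal *et al.* [11].
- Nonstationary Gabor frames [12] and the norm bounds of Warion and Torrésani [13] treat either variable, one at a time.

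For joint adaptation there are approximate reconstructions [14], and quilted frames, in which pieces of several frames are patched together with enough overlap [15]. Some caution is needed: Faulhuber and Lazzeri have announced that a pointwise choice between two Gaussian windows on a lattice can destroy the frame property [16]. To our knowledge, no exact inversion formula is known for a single map whose window varies freely in both variables.

Here we let $Q=Q(\tau,\nu)>0$ and $p=p(\tau,\nu)$, and we call this pair, or equivalently $z(\tau,\nu)$, the *field*. The field may be chosen by looking at the data, but it is then recorded and treated as known. We define the adaptive wavelet Qp-transform, or *map*, $T$ and its *companion* $T_1$ by

$$
T(\tau,\nu)=\int dt\,s(t)\,\psi^*(t),\qquad
T_1(\tau,\nu)=\int dt\,s(t)\,\frac{u}{\sigma_\tau}\,\psi^*(t), \tag{3}
$$

where $\psi$ is evaluated with $z=z(\tau,\nu)$. The goal is to recover $s$ from $T$ alone.

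In Section II we give the reconstruction and denoising formulas. In Section III we establish stability, extend invertibility to continuous fields and discrete tilings, and show where it ends. Section IV describes a field matched to inspiral signals, and Section V concludes the paper. All proofs are in the Supplementary Text.

## II. Non-standard reconstruction formula for the adaptive wavelet Qp-transform

Let the field be continuously differentiable. Subscripts $\tau$ and $\nu$ on $z$, $a$, $b$ and $M$ denote partial derivatives. We introduce the rescaled map and the *defect* of the field,

$$
M(\tau,\nu)=(2b)^{-1/4}\,T(\tau,\nu),\qquad B=z_\tau-iz\,z_\nu . \tag{4}
$$

The condition $B=0$ is the complex Burgers equation. The quantity to be integrated over frequency is

$$
R=M-\frac{z_\nu}{4\pi B}\Big[z_\nu\,(M_\tau-2\pi i\nu M)-z_\tau M_\nu\Big], \tag{5}
$$

with $R=M$ wherever $z_\nu=0$. It involves only the map, its first derivatives and the field. It is undefined only where $B=0$ and $z_\nu\neq0$, and we call such points *singular*.

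**Result 1 (inversion).** *Let $s\in L^2$. At every non-singular point*

$$
R=(2b)^{-1/4}\Big[T-\tfrac i2\,\sigma_\tau z_\nu\,T_1\Big], \tag{6}
$$

*and we take this as the definition of $R$ at singular points. For all $\tau$ and $0<\nu_1<\nu_2$,*

$$
\int_{\nu_1}^{\nu_2}d\nu\,R(\tau,\nu)=\int df\,\tilde s(f)\,e^{2\pi if\tau}\,w(\tau,f), \tag{7}
$$

$$
w(\tau,f)=\frac12\,\mathrm{erf}\!\left[\gamma(\tau,\nu_1)\frac{f-\nu_1}{\nu_1}\right]-\frac12\,\mathrm{erf}\!\left[\gamma(\tau,\nu_2)\frac{f-\nu_2}{\nu_2}\right], \tag{8}
$$

*where $\gamma=Q/(2\sqrt{1+2ipQ})$. Suppose also that $s$ is real, that $\tilde s\in L^1$, that $\sigma_\nu\to0$ as $\nu\to0$, and that $\sigma_\nu/\nu$ stays bounded as $\nu\to\infty$. Then*

$$
s(\tau)=\lim_{\nu_1\to0,\ \nu_2\to\infty}\ \frac{2}{\mathrm{Re}\,\mathrm{erf}\,\gamma(\tau,\nu_2)}\ \mathrm{Re}\int_{\nu_1}^{\nu_2}d\nu\,R(\tau,\nu). \tag{9}
$$

The right-hand side of eq. (6) is continuous. Therefore the map alone gives $R$ everywhere, by eq. (5) and continuity, unless the singular points fill an open set. For $p=0$ we have $B=b_\tau-ibb_\nu$, so that $|B|\ge b|z_\nu|$ and there are no singular points, whatever $Q(\tau,\nu)$ may be.

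For constant $Q$ and $p$ we have $z_\tau=0$ and $z_\nu=2z/\nu$. Then $R=M_\tau/(2\pi i\nu)$, and eq. (9) is the inversion formula of Ref. [4]. For a window that depends on time only, $R=M$, which is the integrand of the adaptive short-time Fourier inversion in Ref. [10].

Equation (7) also gives the denoising formula. If the filter retains the intervals $[\nu_l^{\rm low}(\tau),\nu_l^{\rm high}(\tau)]$, then

$$
s_D(\tau)=2\,\mathrm{Re}\sum_l\int_{\nu_l^{\rm low}}^{\nu_l^{\rm high}}d\nu\,R
=2\,\mathrm{Re}\int df\,\tilde s(f)\,e^{2\pi if\tau}\sum_l w_l(\tau,f), \tag{10}
$$

where $w_l$ is eq. (8) for the $l$-th interval. Apart from an overall normalization this is the window of Ref. [4], with $Q$ and $p$ evaluated at the interval endpoints. The field inside the selected region drops out, so adaptivity adds nothing to the cost of this step. The closed form thus does not depend on any special parameterization of the chirp rate.

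In practice the band is finite. We say that a real signal lies *$n$ widths inside* $[\nu_1,\nu_2]$ if its spectrum is supported in $f_1\le|f|\le f_2$, with

$$
\nu_1+n\,\sigma_\nu(\tau,\nu_1)\le f_1,\qquad f_2\le\nu_2-n\,\sigma_\nu(\tau,\nu_2). \tag{11}
$$

Retaining the whole band then gives

$$
|s_D(\tau)-s(\tau)|\le2e^{-n^2/4}\int df\,|\tilde s(f)|. \tag{12}
$$

If $Q$ and $p$ are constant along each band edge, $w$ does not depend on $\tau$, and division of the spectrum of eq. (7) by $w(f)$ on $[f_1,f_2]$ removes even this error.

The identity between eqs. (6) and (7) is a form of the contour deformation used by Bros, Iagolnitzer and Lebeau to invert the FBI transform [17]. Relations between $T_1$ and the derivatives of a fixed-window map are familiar from reassignment [18]. The new step is eq. (5), which eliminates $T_1$ when the window itself varies.

## III. Stability of the adaptive transform

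Throughout this Section, $S$ is the strip $\mathbb R\times[\nu_1,\nu_2]$, $\|T\|^2=\iint_S|T|^2d\tau\,d\nu$, and $0<Q_-\le Q\le Q_+$ on $S$. We also set $N=Q_+\ln(\nu_2/\nu_1)$.

### A. An exact energy identity

The variation of the field is measured by three dimensionless quantities,

$$
\lambda=\frac{z_\tau+iz^*z_\nu}{8\sqrt\pi\,b^{3/2}},\qquad
\mu=\frac{B}{8\sqrt\pi\,b^{3/2}},\qquad
J=|\lambda|^2-|\mu|^2=\frac{a_\tau b_\nu-a_\nu b_\tau}{16\pi b^2}. \tag{13}
$$

Since $\lambda-\mu=\frac i2\sigma_\tau z_\nu$, the condition $J\le0$ implies $|B|\ge b|z_\nu|$ and excludes singular points.

**Result 2 (energy identity).** *Let $Q$ and $p$ be bounded on $S$, with bounded continuous first derivatives, and constant along each edge of $S$. For every $s\in L^2$,*

$$
\iint_S d\tau\,d\nu\,\Big[(1-J)|T|^2-2\,\mathrm{Re}(\lambda T_1T^*)+J|T_1|^2\Big]=\int df\,|\tilde s(f)|^2\,\Omega(f), \tag{14}
$$

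$$
\Omega(f)=\frac12\,\mathrm{erf}\!\left[\frac{f-\nu_1}{\sqrt2\,\sigma_\nu(\nu_1)}\right]-\frac12\,\mathrm{erf}\!\left[\frac{f-\nu_2}{\sqrt2\,\sigma_\nu(\nu_2)}\right]. \tag{15}
$$

*Let $\Lambda=\sup|\lambda|$, $J_\pm=\sup\max(\pm J,0)$ and $\omega=\frac12-\frac34\mathrm{erfc}(n/\sqrt2)-NJ_+$. If $\omega>0$, every real signal lying $n$ widths inside the band satisfies*

$$
\frac{\omega\,\|s\|}{\Lambda\sqrt N+\sqrt{\Lambda^2N+(1+J_-)\,\omega}}\ \le\ \|T\|\ \le\ \sqrt N\,\|s\|. \tag{16}
$$

Equation (14) is a Parseval formula that needs no admissibility condition and no expansion in slowly varying parameters. For the adaptive wavelet Q-transform ($p=0$) we have $J=0$, and for $n\ge3$ eq. (16) gives

$$
\|s\|\le\Big(\tfrac32+5\Lambda\sqrt N\Big)\|T\|,\qquad
\lambda=-\tfrac12\big(\sigma_\tau\partial_\tau+i\sigma_\nu\partial_\nu\big)\ln\sigma_\tau . \tag{17}
$$

Noise amplification therefore grows at most linearly with the rate of change of the window, and there is no rate at which invertibility is lost.

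### B. Invertibility for continuous fields

Singular regions and large positive $J$ lie outside the reach of eqs. (5) and (16). The next statement includes both, and it requires no derivatives of the field.

**Result 3 (uniqueness).** *Let the field be continuous on the rectangle $\Pi=[\tau_1,\tau_2]\times[\nu_1,\nu_2]$, and suppose that*

$$
\left|\int_{\tau_1}^{\tau_2}d\tau\left[\frac{\nu_2^2}{Q^2(\tau,\nu_2)}-\frac{\nu_1^2}{Q^2(\tau,\nu_1)}\right]\right|\ \ge\ \frac{\nu_2-\nu_1}{4}. \tag{18}
$$

*Then the values of $T$ on $\Pi$ determine every real or complex signal with $\int dt\,|s|^2/(1+t^2)<\infty$. In particular, this holds for every continuous field with $Q_-\le Q\le Q_+$ when*

$$
\frac{\nu_2}{\nu_1}>\frac{Q_+}{Q_-}\qquad\text{and}\qquad
\tau_2-\tau_1\ge D=\frac{\nu_2-\nu_1}{4\,(\nu_2^2/Q_+^2-\nu_1^2/Q_-^2)}. \tag{19}
$$

Condition (18) involves neither $p$ nor the interior of the rectangle. As an example, for the band 20–1024 Hz and $2\pi\le Q\le100$, eq. (19) gives $D<2.7$ s.

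### C. Practical implementation on a discrete tiling

We divide $S$ into tiles of areas $\Delta_k$, and we evaluate the transform at one point $x_k$ of each tile. Distances in the TF plane are measured in any fixed units.

**Result 4 (stable discrete inversion).** *Fix $S$, $Q_\pm$, a bound on $|p|$, and a frequency $f_{\max}$. Consider signals $s\in L^2$ with spectrum in $|f|\le f_{\max}$.*

*(i) Let $\nu_2/\nu_1>Q_+/Q_-$, and fix a modulus of continuity. There are constants $A,\delta>0$ such that, for every field $(Q,p)$ with that modulus and every tiling with tile diameters at most $\delta$,*

$$
A\,\|s\|^2\le\sum_k\Delta_k\,|T(x_k)|^2\le4N\,\|s\|^2 . \tag{20}
$$

*(ii) If $|T|^2$ is replaced by $|T|^2+|T_1|^2$ and $4N$ by $8N$, the same conclusion holds for any band and for completely arbitrary choices of $Q$ and $p$, within their bounds, in each tile.*

Weighted least squares therefore recovers the signal exactly from the tiles, and amplifies errors by at most $A^{-1/2}$. Part (ii) covers the choice of the loudest $(Q,p)$ in each tile, at the price of one more coefficient per tile. Unlike the constants in eq. (16), $A$ and $\delta$ come from a compactness argument and are not explicit.

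### D. Limits of invertibility

Two examples, verified in the Supplementary Text, show that the hypotheses of Result 3 are needed. First, for $c>0$ and $\tau>t_0>0$, the map vanishes identically for

$$
s(t)=(t-t_0)\,e^{-\pi ct^2},\qquad z=\frac{ct_0+i\nu}{\tau-t_0}. \tag{21}
$$

Every point is singular here, so no formula acting on $T$ alone can cover all smooth fields. Moreover $Q=\nu\sqrt{4\pi(\tau-t_0)/(ct_0)}$. On a rectangle of any given duration placed at late times, the ratio of the extreme values of $Q$ is arbitrarily close to $\nu_2/\nu_1$, while $c$ sets their scale. Uniqueness thus fails for some smooth field whenever $\nu_2/\nu_1<Q_+/Q_-$, and the threshold in eq. (19) is sharp.

Second, for $f_0,\ell>0$ and any integer $k$, the map vanishes for the complex signal and the field

$$
s(t)=e^{-2\pi if_0t}-e^{-\ell}e^{2\pi if_0t},\qquad z=\frac{4\pi f_0\,\nu}{\ell-2\pi i\,(2f_0\tau-k)}. \tag{22}
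$$

With $k=0$, the left-hand side of eq. (18) tends to $(\nu_2-\nu_1)/4$ as $\tau_1\to-\infty$ and $\tau_2\to+\infty$. The constant $1/4$ in Result 3 is therefore optimal. If instead $k$ is the integer nearest to $2f_0\tau$, the field is bounded on $S$ and has jumps. In this case $Q_+/Q_-=\sqrt{(\nu_2/\nu_1)(1+\pi^2/\ell^2)}$, which is less than $\nu_2/\nu_1$ for large $\ell$. Hence continuity cannot be dropped from Result 3.

## IV. Application to inspiral signals

At leading order, an inspiral with coalescence time $t_c$ has frequency $f\propto(t_c-t)^{-3/8}$ [19], so that

$$
\dot f=\frac38\,\frac{f}{t_c-t},\qquad \ddot f=\frac{33}{64}\,\frac{f}{(t_c-t)^2}. \tag{23}
$$

These relations hold for every chirp mass and for every harmonic of the orbital frequency. Let $\eta=\nu(t_c-\tau)$. A constant pair $(Q,p)$ matches the chirp rate only where $\eta=3Q/(64\pi p)$, that is, at one point of each track. Consider instead, for $\tau<t_c$, the field

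$$
Q=Q_0\,\eta^{2/3},\qquad p=\frac{3Q_0}{64\pi}\,\eta^{-1/3}. \tag{24}
$$

It has $a=\frac38\nu/(t_c-\tau)$, so a single map matches the chirp rate at every point of all these tracks at once. The cubic phase term over one time resolution is the same everywhere, $\frac\pi3\ddot f\sigma_\tau^3=11Q_0^3/(4096\pi^2)$, and it is set by $Q_0$.

Both the width and the chirp rate of this field depend on both variables, so the formulas of Refs. [4, 8–11] do not apply to it. Since $b\propto\nu^{2/3}(t_c-\tau)^{-4/3}$, eq. (13) gives $J=-pQ/(12\pi\eta)<0$, and there are no singular points. In addition, $\sigma_\nu=O(\nu^{1/3})$ as $\nu\to0$ and $\sigma_\nu/\nu\to0$ as $\nu\to\infty$. Equations (5), (9) and (10) therefore invert and filter this map exactly at all times before $t_c$.

## V. Conclusions

We have extended the inversion and denoising formulas of the wavelet Qp-transform from two constants to two functions on the TF plane. The closed-form filter survives, an exact energy identity controls stability, and for continuous fields invertibility holds up to a sharp threshold.

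All the results are analytical, and their performance on detector data remains to be assessed. We have not found explicit values for the constants in Result 4. We have also left aside the best way to learn the field from noisy data, and the coherent combination of several detectors.

## Supplementary Text

### S1. Proof of Result 1 and of eq. (12)

Let $g=e^{-\pi zu^2-2\pi i\nu u}$ and $M_k=\int dt\,s\,u^kg$, so that $M_0=M$ and $M_1=(2b)^{-1/4}\sigma_\tau T_1$. Gaussian decay allows differentiation under the integral sign, which gives

$$
M_\tau-2\pi i\nu M=2\pi zM_1-\pi z_\tau M_2,\qquad M_\nu=-2\pi iM_1-\pi z_\nu M_2 .
$$

Eliminating $M_2$, we find

$$
z_\nu(M_\tau-2\pi i\nu M)-z_\tau M_\nu=2\pi(zz_\nu+iz_\tau)M_1=2\pi iB\,M_1 .
$$

Hence $R=M_0-\frac i2z_\nu M_1$, which is eq. (6).

Next, $\partial_\nu g=-2\pi iu\,(1-\frac i2z_\nu u)\,g$. Denoting values at $\nu_j$ by the index $j$, we obtain

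$$
\int_{\nu_1}^{\nu_2}d\nu\,R=\int du\,s(\tau+u)\,K(u),\qquad K(u)=\frac{g_1(u)-g_2(u)}{2\pi iu}.
$$

Since $g_1(0)=g_2(0)$, $K$ is a Schwartz function. Parseval's theorem gives eq. (7) with $w=\int du\,K(u)e^{2\pi ifu}$. This function vanishes as $|f|\to\infty$ and satisfies

$$
\partial_fw=z_1^{-1/2}e^{-\pi(f-\nu_1)^2/z_1}-z_2^{-1/2}e^{-\pi(f-\nu_2)^2/z_2}.
$$

Integration in $f$, with $\sqrt{\pi/z}=\gamma/\nu$, gives eq. (8).

For $|\arg x|<\pi/4$, the representation $\mathrm{erfc}\,x=\frac2{\sqrt\pi}\int_0^\infty dr\,e^{-(x+r)^2}$ implies

$$
|\mathrm{erfc}\,x|\le e^{-\mathrm{Re}\,x^2}\min\Big(1,\frac1{\sqrt\pi\,\mathrm{Re}\,x}\Big). \tag{S1}
$$

In this sector $\mathrm{erf}\,x$ is thus bounded, and it tends uniformly to 1 at infinity. We also have $|\arg\gamma|<\pi/4$ and $\mathrm{Re}\,\gamma^2=\nu^2/(4\sigma_\nu^2)$.

As $\nu_1\to0$, the first error function in eq. (8) tends to $\mathrm{sgn}f$ for $f\ne0$, because $\sigma_\nu\to0$. As $\nu_2\to\infty$, the difference $\mathrm{erf}[\gamma_2(1-f/\nu_2)]-\mathrm{erf}\,\gamma_2$ tends to zero, by uniform continuity for bounded $\gamma_2$ and by eq. (S1) for large $\gamma_2$. Dominated convergence now yields

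$$
2\int_{\nu_1}^{\nu_2}d\nu\,R=\int df\,\mathrm{sgn}(f)\,\tilde s(f)e^{2\pi if\tau}+s(\tau)\,\mathrm{erf}\,\gamma_2+o(1).
$$

For real $s$ the first term on the right is purely imaginary. By eq. (S1), $\mathrm{Re}\,\mathrm{erf}\,\gamma_2\ge1-e^{-\nu_2^2/4\sigma_\nu^2}$, which stays away from zero. This proves eq. (9).

Under condition (11), eq. (S1) gives $|w-1|\le e^{-n^2/4}$ on $[f_1,f_2]$ and $|w|\le e^{-n^2/4}$ on $[-f_2,-f_1]$. Since $s(\tau)=2\,\mathrm{Re}\int_0^\infty df\,\tilde s\,e^{2\pi if\tau}$, eq. (12) follows.

### S2. Proof of Result 2

**Upper bounds.** Let $\psi_1=(u/\sigma_\tau)\psi$, and let $h$ be $\psi$ or $\psi_1$. The Cauchy–Schwarz inequality gives $|\int sh^*|^2\le\|h\|_{L^1}\int|s|^2|h|$, and

$$
\|\psi\|_{L^1}|\psi|=\sqrt2\,e^{-\pi bu^2},\qquad \|\psi_1\|_{L^1}|\psi_1|=2^{5/2}\sqrt b\,|u|\,e^{-\pi bu^2}.
$$

Both kernels are at most $2e^{-\pi b_-u^2/2}$, where $b_-=4\pi\nu^2/Q_+^2$. The integral of this function over $\tau$ is less than $Q_+/\nu$. Hence, for any measurable field,

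$$
\|T\|^2\le N\|s\|^2,\qquad\|T_1\|^2\le N\|s\|^2. \tag{S2}
$$

Both sides of eq. (14) are therefore continuous on $L^2$, and it is enough to prove it for Schwartz signals.

**Wigner representation.** Let $W_{h,k}(t,f)=\int dr\,h(t+\frac r2)\,k^*(t-\frac r2)\,e^{-2\pi ifr}$. Moyal's formula [20] states that

$$
\Big(\int sh^*\Big)\Big(\int sk^*\Big)^{*}=\iint dt\,df\;W_{s,s}\,W_{h,k}^* .
$$

Set

$$
y=y_1+iy_2=\sqrt b\,u+i\,\frac{f-\nu-au}{\sqrt b},\qquad W=2e^{-2\pi|y|^2}.
$$

A Gaussian integral gives $W_{\psi,\psi}=W$. The factors $u\pm r/2$ coming from $\psi_1$ act on $W$ as $u\pm\frac{i}{4\pi}\partial_f$, so that

$$
W_{\psi_1,\psi}^*=2\sqrt\pi\,y\,W,\qquad W_{\psi_1,\psi_1}=(4\pi|y|^2-1)\,W .
$$

The integrand on the left of eq. (14) is therefore $\iint dt\,df\,W_{s,s}E$, where

$$
E=W\Big[\,|1-2\sqrt\pi\lambda y|^2-4\pi|\mu y|^2-2J\,\Big]. \tag{S3}
$$

Since $|E|$ is bounded by a fixed Gaussian in $t-\tau$, we may exchange the integrations. Because $\int dt\,W_{s,s}=|\tilde s(f)|^2$, it remains to show that $\iint_S E\,d\tau\,d\nu=\Omega(f)$ for each fixed $(t,f)$.

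**$E$ is an exact differential.** The following construction is modeled on the Gaussian form of Mathai and Quillen [21]. On the $(\tau,\nu)$ plane define

$$
\theta=\frac{z^*d\tau+i\,d\nu}{\sqrt b},\qquad\alpha=\frac{da}{2b},\qquad\xi=dy+iy\,\alpha .
$$

Then $\frac i2\theta\wedge\theta^*=d\tau\wedge d\nu$. Equation (13) gives $dz/(2b)=2\sqrt\pi\,(\mu\theta+\lambda\theta^*)$ and $d\alpha=8\pi J\,d\tau\wedge d\nu$. Differentiating $y$, we find

$$
\xi^*=-\theta^*+y\,\frac{dz}{2b}=-(1-2\sqrt\pi\lambda y)\,\theta^*+2\sqrt\pi\mu y\,\theta .
$$

Equation (S3) can thus be written as

$$
E\,d\tau\wedge d\nu=\tfrac i2\,W\,\xi\wedge\xi^*-\frac{W\,d\alpha}{4\pi}.
$$

On the other hand, the definition of $\xi$ gives $\frac i2\xi\wedge\xi^*=dy_1\wedge dy_2+\frac12\,d|y|^2\wedge\alpha$, and $dW=-2\pi W\,d|y|^2$. Therefore

$$
E\,d\tau\wedge d\nu=W\,dy_1\wedge dy_2-\frac{d(W\alpha)}{4\pi}
=-\,d\!\left[\frac{e^{-2\pi y_1^2}}{\sqrt2}\,\mathrm{erf}\big(\sqrt{2\pi}\,y_2\big)\,dy_1+\frac{W\alpha}{4\pi}\right].
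$$

The form in brackets is the pullback of a smooth form by the $C^1$ map $(\tau,\nu)\mapsto(\tau,\nu,a,b)$, so Stokes' theorem applies. The sides at $\tau\to\pm\infty$ contribute nothing, because of the factor $e^{-2\pi y_1^2}$. Along the two edges $a$ and $b$ are constant, and $\alpha=0$. The lower edge contributes

$$
\frac1{\sqrt2}\int_{-\infty}^{+\infty}dy_1\,e^{-2\pi y_1^2}\,\mathrm{erf}\!\left[\sqrt{2\pi}\Big(\frac{f-\nu_1}{\sqrt b}-\frac ab\,y_1\Big)\right]=\frac12\,\mathrm{erf}\!\left[\frac{f-\nu_1}{\sqrt2\,\sigma_\nu(\nu_1)}\right].
$$

The upper edge gives the corresponding term with the opposite sign. This proves eq. (14).

**Lower bound.** Let $\epsilon=\mathrm{erfc}(n/\sqrt2)$. Condition (11) implies $\Omega\ge1-\epsilon$ on $[f_1,f_2]$ and $\Omega\ge-\epsilon/2$ on $[-f_2,-f_1]$. Each interval carries half the energy of a real signal, so the right-hand side of eq. (14) is at least $(\frac12-\frac34\epsilon)\|s\|^2$. Using eq. (S2) on the left-hand side, we obtain

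$$
\omega\|s\|^2\le(1+J_-)\|T\|^2+2\Lambda\sqrt N\,\|T\|\,\|s\| .
$$

Solving this quadratic inequality gives eq. (16). For $J=0$ and $n\ge3$ we have $\omega>0.49$, and eq. (17) follows.

### S3. Proof of Result 3

By linearity, it is enough to show that $s\ne0$ and $T=0$ on $\Pi$ contradict eq. (18). The function

$$
G(\zeta,z)=\int dt\,s(t)\,e^{-\pi zt^2+2\pi\zeta t}
$$

is holomorphic for $\zeta\in\mathbb C$ and $\mathrm{Re}\,z>0$, and it obeys the heat equation $\partial_\zeta^2G=-4\pi\,\partial_zG$. By uniqueness of the Fourier transform, $G(\cdot,z)$ is not identically zero for any $z$. Moreover,

$$
M=e^{-\pi z\tau^2+2\pi i\nu\tau}\,G(z\tau-i\nu,\,z),
$$

and $T=T_1=0$ is equivalent to $G=\partial_\zeta G=0$. The pair $(\zeta,z)=(z\tau-i\nu,z)$ determines $(\tau,\nu)$, because $\mathrm{Re}\,z>0$.

**Step 1: the set $Z=\{G=\partial_\zeta G=0\}$ has finitely many points in any compact set.** Otherwise the analytic set $Z$ contains a piece of smooth complex curve. The coordinate $z$ is not constant on this curve, since $G(\cdot,z)\not\equiv0$, so a smaller piece is a graph $\zeta=\phi(z)$. Near it,

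$$
G=\sum_{j\ge m}c_j(z)\,[\zeta-\phi(z)]^j,\qquad m\ge2,\quad c_m\not\equiv0 .
$$

Then $\partial_\zeta^2G$ has a nonzero term of order $m-2$, whereas $\partial_zG$ has only terms of order at least $m-1$. This contradicts the heat equation.

**Step 2: the form $\beta=z\,d\tau-i\log z\,d\nu$ is locally exact outside a finite set.** For differentiable fields $d\beta=-i(B/z)\,d\tau\wedge d\nu$, so this is a weak version of $B=0$. Its link with complex curves is classical (see, e.g., Ref. [22]).

By Step 1, only finitely many points of $\Pi$ are mapped into $Z$. Near any other point, the implicit function theorem writes the zero set of $G$ as $\zeta=\phi(z)$, with $\phi$ holomorphic on a disc. Let $\Phi$ be a primitive of $\phi(q)/q$, and for $x=(\tau,\nu)$ define

$$
U(x,q)=q\tau-i\nu\log q-\Phi(q),\qquad\chi_x(q)=\partial_qU=\frac{q\tau-i\nu-\phi(q)}{q}.
$$

The condition $T=0$ says that $\chi_x(z(x))=0$. Fix $x$, let $x'\to x$, and write $z=z(x)$ and $z'=z(x')$. Then

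$$
U(x',z')-U(x,z)=z'(\tau'-\tau)-i\log z'\,(\nu'-\nu)+\int_z^{z'}dq\,\chi_x(q).
$$

The holomorphic function $\chi_x$ either vanishes identically or is asymptotic to a nonzero multiple of $(q-z)^j$ for some $j\ge1$. In both cases the integral is $O(|z'-z|\,|\chi_x(z')|)$. We also have

$$
\chi_x(z')=\chi_x(z')-\chi_{x'}(z')=O(|x'-x|).
$$

Since $z'\to z$, the integral is $o(|x'-x|)$. Thus $U(x,z(x))$ is continuously differentiable, with differential $\beta$.

**Step 3: integration around $\Pi$.** We remove small rectangles around the exceptional points and subdivide the rest into rectangles on which $\beta$ is exact. As $\beta$ is bounded, shrinking the removed rectangles gives $\oint_{\partial\Pi}\beta=0$. The real part of this equation is

$$
\int_{\tau_1}^{\tau_2}d\tau\,\big[b(\tau,\nu_2)-b(\tau,\nu_1)\big]=\int_{\nu_1}^{\nu_2}d\nu\,\big[\arg z(\tau_2,\nu)-\arg z(\tau_1,\nu)\big].
$$

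Because $|\arg z|<\pi/2$, the right-hand side has modulus strictly less than $\pi(\nu_2-\nu_1)$. With $b=4\pi\nu^2/Q^2$, this contradicts eq. (18). Finally, eq. (19) implies eq. (18), since the integrand there is at least $\nu_2^2/Q_+^2-\nu_1^2/Q_-^2$.

### S4. Proof of Result 4

The argument follows Beurling's method of weak limits [23]. For part (i), let $\Pi=[0,D]\times[\nu_1,\nu_2]$ with $D$ from eq. (19), and let $v(t)=(1+t^2/D^2)^{-1}$. We claim that there is a constant $C$ such that, for all the fields and signals considered,

$$
\int_0^Ddt\,|s|^2\le C\iint_\Pi d\tau\,d\nu\,|T|^2+\frac1{10}\int dt\,|s|^2v . \tag{S4}
$$

Suppose not. Then there are fields $z_j$ and signals $s_j$, with maps $T^{(j)}$, such that

$$
\int|s_j|^2v=1,\qquad\int_0^D|s_j|^2>\frac1{10}+j\iint_\Pi|T^{(j)}|^2 .
$$

Since $\int_0^D|s_j|^2\le2$, it follows that $\iint_\Pi|T^{(j)}|^2\to0$.

Each $s_j$ equals its convolution with a fixed Schwartz function whose Fourier transform is 1 on $[-f_{\max},f_{\max}]$. By the Cauchy–Schwarz inequality, the $s_j$ and their derivatives are then locally uniformly bounded. Along a subsequence, $s_j\to s$ locally uniformly and weakly in $L^2(v\,dt)$, and $\int_0^D|s|^2\ge1/10$.

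By the Arzelà–Ascoli theorem we may also assume that the fields converge uniformly on $\Pi$ to a continuous field with the same bounds. The wavelets then converge in $L^2(dt/v)$, and so $T^{(j)}\to T$ pointwise. Fatou's lemma and continuity give $T=0$ on $\Pi$, which contradicts Result 3. This proves eq. (S4).

The classes of fields and signals are invariant under time translations. Summing eq. (S4) over translations by multiples of $D$, and using $\sum_jv(t-jD)\le1+\pi<5$, we find

$$
\|s\|^2\le2C\,\|T\|^2 . \tag{S5}
$$

If $x=(\tau,\nu)$ lies in the tile of $x_k$, the wavelets at $x$ and $x_k$ differ by at most $\varepsilon(\delta)\,e^{-c(t-\tau)^2}$. Here $c>0$ is fixed, and $\varepsilon(\delta)\to0$ as $\delta\to0$, uniformly over the class of fields. By Young's inequality, replacing $T(x)$ with $T(x_k)$ on each tile changes $\|T\|$ by $O(\varepsilon(\delta))\|s\|$. For small $\delta$, eqs. (S2) and (S5) give eq. (20).

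For part (ii), take any $D>0$ and replace $|T|^2$ in eq. (S4) by

$$
m(x)=\min_{Q,p}\big(|T|^2+|T_1|^2\big),
$$

where the minimum is over the allowed compact range. Weak convergence of $s_j$ is uniform on compact families of wavelets, so the same argument produces $s\neq0$ with $m=0$ on $\Pi$. Each $x\in\Pi$ then gives a different point of $Z$ in a fixed compact set, contradicting Step 1 of Section S3. Hence $\|s\|^2\le2C\iint_Sm$.

We apply this bound, and eq. (S2), to the field that equals the chosen $(Q,p)$ on each tile. The discretization step is unchanged, because $Q$ and $p$ are constant within each tile.

### S5. Verification of the examples

For the signal in eq. (21), completing the square shows that $M$ is a nonzero multiple of

$$
\frac{z\tau-i\nu}{z+c}-t_0 ,
$$

which vanishes for the stated field. That field has $z_\tau=-z/(\tau-t_0)$ and $z_\nu=i/(\tau-t_0)$, so $B=0$ and $z_\nu\ne0$.

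For the signal in eq. (22),

$$
M=z^{-1/2}\Big[e^{-2\pi if_0\tau-\pi(\nu+f_0)^2/z}-e^{-\ell+2\pi if_0\tau-\pi(\nu-f_0)^2/z}\Big].
$$

This vanishes when $4\pi f_0\nu/z=\ell-2\pi i(2f_0\tau-k)$. The field has

$$
b=\frac{4\pi f_0\,\ell\,\nu}{\ell^2+4\pi^2(2f_0\tau-k)^2}.
$$

For $k=0$ we get $\int_{-\infty}^{+\infty}b\,d\tau=\pi\nu$, which gives the stated limit in eq. (18). For $|2f_0\tau-k|\le1/2$, the relation $Q^2=4\pi\nu^2/b$ gives the stated ratio $Q_+/Q_-$.
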